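# A short proof of small-data scattering for radial nonlinear waves with a potential and data of critical decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karageorgis constructed the scattering operator for the radial equation $u_{tt}-\Delta u+Vu=F(u)$ in dimensions $n\ge4$, for small data decaying at or above the critical rate $2/(p-1)$. We give a short, self-contained proof in the same norms. It rests on one inequality for a positive integral operator that does not depend on the dimension. The derivative bounds follow by using this inequality in dimensions $n\pm2$, and the decay of free waves is a corollary. The proof also improves the known decay in even dimensions $n\ge6$.

## 1. Introduction

### The theorem

Let $n\ge4$, $d=(n-1)/2$, $\langle s\rangle=1+|s|$ and $\Omega=(0,\infty)\times\mathbb R$. Write $D=(\partial_r,\partial_t)$ and $\Box_n=\partial_t^2-\partial_r^2-\frac{n-1}{r}\partial_r$. We study
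$$\Box_nu=\mathcal F(u):=F(u)-V(r)u\qquad\text{in }\Omega. \tag{1}$$
A *solution* is a $C^1$ function satisfying (1) in the sense of distributions. A *free wave* is a solution of $\Box_nu=0$.

Let $p_n$ be the positive root of $(n-1)p^2=(n+1)p+2$. We assume
$$p_n<p<1+\frac4{n-1},\qquad \frac2{p-1}\le k<dp-1,\qquad \kappa>2. \tag{2}$$
With $\gamma=\min(1,p-1)$, the functions $F,V,\psi\in C^1$ and $\varphi\in C^2$ satisfy
$$F(0)=F'(0)=0,\qquad |F'(u)-F'(v)|\le A|u-v|^\gamma(|u|+|v|)^{p-1-\gamma}, \tag{3}$$
$$|V|+|V'|\le V_0\langle r\rangle^{-\kappa},\qquad \sum_{i=0}^2\langle r\rangle^i|\varphi^{(i)}|+\sum_{i=0}^1\langle r\rangle^{i+1}|\psi^{(i)}|\le\varepsilon\langle r\rangle^{-k}. \tag{4}$$
Data with faster decay satisfy (4) for every smaller $k$, so the upper bound on $k$ excludes no data.

Put $a=1$ for odd $n$ and $a=\frac12$ for even $n$. Set $m=d-a$, $\nu=k-d$, and
$$R=\langle|t|+r\rangle,\quad N=\langle|t|-r\rangle,\quad \omega=(r/R)^aN^{-\nu},\quad \Phi=r^{-d}\omega=r^{-m}R^{-a}N^{-\nu}.$$
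For a positive weight $\Psi$ on $\Omega$, define
$$[u]_\Psi=\sup_\Omega|u|/\Psi,\qquad \|u\|_\Psi=\big[\langle r\rangle u/r\big]_\Psi+[u_r]_\Psi .$$
Let $\|u\|=\|u\|_\Phi$ and $X=\{u\in C^1(\Omega):\|u\|<\infty\}$. These are exactly the norm and the space of [K3].

The energy norm is given by $\|u(t)\|_e^2=\int_0^\infty|Du|^2r^{n-1}dr$. We write $u\sim v$ at $\pm\infty$ if $\sup_r r^d|u-v|\to0$ as $t\to\pm\infty$.

**Theorem.** *Assume (2)–(4). There are $\eta\in(0,1]$ and $C$, depending only on $n,p,k,\kappa,A$, such that the following holds when $\varepsilon$ and $V_0$ are small enough. There is a unique free wave $u_0^-\in X$ with Cauchy data $(\varphi,\psi)$ at $t=0$, and:*

**(a)** *Equation (1) has exactly one solution $u\in X$ with $\|u\|\le\eta$ and $u\sim u_0^-$ at $-\infty$. It satisfies $\|u\|\le C\varepsilon$ and*
$$|D^\beta(u-u_0^-)|\le C\|u\|\,r^{1-|\beta|-m}\langle r\rangle^{|\beta|-1}R^{-a}N^{-\nu},\qquad|\beta|\le1. \tag{5}$$

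**(b)** *There is exactly one free wave $u_0^+\in X$ with $u\sim u_0^+$ at $+\infty$. Estimate (5) holds with $u_0^+$ in place of $u_0^-$.*

**(c)** *If $k>m+1$, then $\|(u-u_0^\pm)(t)\|_e\le C\|u\|\langle t\rangle^{-(k-m-1)}$ for $\pm t\ge0$.*

**(d)** *In the whole of $X$, equation (1) has exactly one solution with Cauchy data $(\varphi,\psi)$ at $t=0$. It has norm at most $\eta$, and it too satisfies (5) and (b).*

*For even $n\ge6$, all of this also holds with $a=1$ and $m=d-1$. The condition $k>m+1$ is then automatic.*

### Previous results

For $V=0$ and $k>2/(p-1)$, the scattering operator was constructed by Pecher [P] for $n=3$, by Tsutaya [T] and Kubota–Mochizuki [KM] for $n=2$, and by Kubo–Kubota [KK1, KK2] for radial data with $n\ge4$. Karageorgis [K3] reached the critical rate for $n\ge4$ and allowed a potential. Later work of Karageorgis and Tsutaya [KT1, KT2] treats $n=2,3$.

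Our theorem contains Theorem 1.3 and Corollary 1.6 of [K3]. Three conventions of that paper should be made explicit.

* Its hypothesis is $k\ge2/(p-1)$, but $k$ is then decreased, in the norm as well, until $k<\min(dp-1,d+1/p)$; see [K3, (2.2)]. The range (2) is larger. Section 7 shows that the exponent in the norm cannot exceed $dp-1$.
* Its statement displays Cauchy data at $t=0$. Its proof solves the integral equation from $t=-\infty$ by iteration in a small ball. We prove both versions. The first is (d), with uniqueness in all of $X$. The second is (a), with uniqueness in the ball.
* Estimate (5) alone cannot single out $u_0^+$, since $u_0^-$ satisfies it too. Our condition $u\sim u_0^+$ characterizes the free wave constructed in [K3].

I know of no proof of this theorem other than the original one. That proof has three layers:

1. decay estimates for free waves, quoted from [K1, KK1, KK2];
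2. a three-term bound for derivatives of the Duhamel integral, whose proof is referred to [K2];
3. twelve integral lemmas, which use five more from [K2].

### What is new

The new contribution is the proof, which uses none of those results.

* **The kernel is never differentiated.** The functions $u_r/r$ and $ru_r+(n-2)u$ solve radial wave equations in dimensions $n+2$ and $n-2$, where the same kernel bound applies.
* **There is one weighted integral estimate,** Lemma 2. It treats together the potential and the nonlinearity, both parities, and critical and supercritical decay.
* **Free waves need no separate theory.** Their decay follows from the inhomogeneous estimate by a cutoff.

There are also three by-products: the larger range of $k$, the last assertion of the theorem, and the weaker hypothesis (3). The hypothesis $|F'(u)-F'(v)|\le Ap|u-v|^{p-1}$ of [K3] implies (3), but for $n=4$ it forces $F=0$, because $p>2$. Condition (3) admits $|u|^p$ in every dimension.

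Several ingredients are known. The radial kernel and bounds like those of Lemma 1 appear in [R, LS, K1], and the factorization (7) is used in [K1]. Weighted sup norms and integration along characteristics go back to John [J]. Chen [C] recently used them for the strongly damped equation, with weight $\langle r\rangle^d\langle t-r\rangle^\nu$; that estimate involves no potential, no derivatives and no factor $(r/R)^a$. The dimension shifts are the classical Darboux and Bochner identities. Inequality (11) below is the standard fact that $\langle y\rangle^{-b}$ is an $A_1$ weight.

We assume only textbook facts about classical solutions of the linear wave equation: existence, uniqueness, finite speed, Duhamel's principle, the energy inequality, and the solution formulas in dimensions one, two and three.

## 2. The kernel

Let $h(z)=|z|^{-1/2}\langle z\rangle^{-1}$. This function is integrable and decreases in $|z|$. It is bounded by both $|z|^{-1/2}$ and $|z|^{-1}$.

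**Lemma 1.** *Let $n\ge3$, $d=(n-1)/2$ and $f\in C_c^\infty(0,\infty)$. For $t>0$, the smooth radial free wave on $\mathbb R^n$ with data $(0,f)$ is given by*
$$r^du(r,t)=\int_0^\infty K_n(\mu)\,\lambda^df(\lambda)\,d\lambda,\qquad\mu=\frac{r^2+\lambda^2-t^2}{2r\lambda},$$
*where $K_n(\mu)=0$ for $\mu>1$ and $|K_n(\mu)|\lesssim h(1+\mu)$.*

*Proof.* Write $n=\ell+2j$ with $\ell\in\{2,3\}$. The polynomial $(x_1+ix_2)^j$ is harmonic and homogeneous, so $(x_1+ix_2)^ju(|x|,t)$ solves the wave equation on $\mathbb R^\ell$. We evaluate this solution at $x=re_1$.

Let $\ell=3$. The part of the sphere $|x-re_1|=t$ with $|x|\in d\lambda$ has area $2\pi t\lambda\,d\lambda/r$, and $x_1=\lambda\mu$ there. Kirchhoff's formula gives
$$K_n(\mu)=\frac{\mathbf 1_{|\mu|\le1}}{2\pi}\int_0^\pi\big(\mu+i\sqrt{1-\mu^2}\cos\theta\big)^jd\theta .$$
Hence $|K_n|\le\frac12\mathbf 1_{|\mu|\le1}$.

Let $\ell=2$, so that $j\ge1$. Poisson's formula in polar coordinates gives
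$$K_n(\mu)=\frac1{\pi\sqrt2}\int_0^\pi\cos(j\theta)\,(\cos\theta-\mu)_+^{-1/2}d\theta .$$
Substitute $c=\cos\theta$ and put $c_0=\max(\mu,-1)$. The smaller of $1+c$ and $c-\mu$ is $c-c_0$, and the larger is at least $|1+\mu|$. Therefore
$$|K_n(\mu)|\lesssim|1+\mu|^{-1/2}\int_{c_0}^1\frac{dc}{\sqrt{(1-c)(c-c_0)}}=\pi|1+\mu|^{-1/2}.$$
For $\mu\le-2$ we have $(\cos\theta-\mu)^{-1/2}=|\mu|^{-1/2}+O(|\mu|^{-3/2})$. Since $\cos j\theta$ has mean zero, $K_n=O(|\mu|^{-3/2})$ there. ∎

From now on, $\mu=(r^2+\lambda^2-(t-\tau)^2)/(2r\lambda)$. For $t_0\in\{-\infty,0,+\infty\}$, the Duhamel operator is
$$L_{t_0}G(r,t)=r^{-d}\iint_{\tau\text{ between }t_0\text{ and }t}K_n(\mu)\,\lambda^dG(\lambda,\tau)\,d\lambda\,d\tau .$$
If $G\in C_c^\infty(\Omega)$, this is the classical radial solution of $\Box_nu=G$ with zero data at $t_0$. Define the positive operators
$$T_\pm g(r,t)=\iint_{\pm(\tau-t)\ge|r-\lambda|}h(1+\mu)\,g(\lambda,\tau)\,d\lambda\,d\tau,\qquad T=T_-+T_+ .$$
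They do not depend on $n$. By Lemma 1, in every dimension $n\ge3$,
$$r^{(n-1)/2}|L_{t_0}G|\lesssim T\big(r^{(n-1)/2}|G|\big). \tag{6}$$
When $t_0=\pm\infty$, we may replace $T$ by $T_\pm$.

In the region $|t-\tau|\ge|r-\lambda|$ we have $r+\lambda+|t-\tau|\ge2\max(r,\lambda)$. So in this region
$$1+\mu=\frac{(r+\lambda-|t-\tau|)(r+\lambda+|t-\tau|)}{2r\lambda},\qquad h(1+\mu)\le h\Big(\frac{r+\lambda-|t-\tau|}{\min(r,\lambda)}\Big). \tag{7}$$
Integrating within the region, we get, for any interval $I$,
$$\int h(1+\mu)\,d\tau\lesssim\min(r,\lambda),\qquad\int_Ih(1+\mu)\,d\tau\lesssim\sqrt{|I|\lambda},\qquad\int h(1+\mu)\,dr\lesssim\lambda. \tag{8}$$

## 3. The weighted inequality

Put $\sigma=2-d(p-1)$. Since $p_n\le2$, we have $d(p_n-1)=1+1/p_n\ge\frac32$. Thus (2) gives
$$0<\sigma<\tfrac12,\qquad \nu(p-1)\ge\sigma,\qquad0<\nu<1-\sigma. \tag{9}$$
About $a$ we shall use only that $a\in\{\frac12,1\}$ and $m=d-a\ge1$. This accounts for the last assertion of the theorem.

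The potential and the nonlinearity are both controlled by
$$q=r^{-1}\langle r\rangle^{1-\kappa}+r^{\sigma-2}N^{-\sigma}.$$
Indeed, (4), (9) and $\Phi\le r^{-d}N^{-\nu}$ give
$$|V|+|V'|\le V_0q,\qquad\Phi^{p-1}\le q\le2r^{\sigma-2}. \tag{10}$$

We need one elementary fact. If $0\le b<1$ and $f\ge0$ is nonincreasing, then
$$\int_0^\infty f(x)\langle y\pm x\rangle^{-b}dx\lesssim\langle y\rangle^{-b}\int_0^\infty f(x)\,dx\qquad(y\in\mathbb R). \tag{11}$$
By superposition it suffices to check this for $f=\mathbf 1_{(0,l)}$. If $l\le\langle y\rangle/2$, then $\langle y\pm x\rangle\ge\langle y\rangle/2$ on $(0,l)$. Otherwise the integral is $\lesssim l^{1-b}\lesssim l\langle y\rangle^{-b}$.

**Lemma 2.** *Let $\delta=(1-a)\sigma$. Then $T(q\omega)\lesssim\min(1,r)^\delta\,\omega$. Moreover, $T_\pm(q\omega)\lesssim\langle t\rangle^{-\nu}$ for $\pm t\ge0$.*

The factor $\min(1,r)^\delta$ will be needed only for $n=4$.

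*Proof.* Fix $(r,t)$, and put $\xi=t-r$ and $M=\langle\xi\rangle$. We show that
$$T_-(q\omega)(r,t)\lesssim\min(1,r)^\delta\min(1,r/M)^aM^{-\nu}. \tag{12}$$
This implies both claims for $T_-$, since $N\le M$, $R\le M+2r$, and $M\ge\langle t\rangle$ for $t\le0$. The claims for $T_+$ follow by time reflection.

In the rest of the proof, $R$ and $N$ are evaluated at $(\lambda,\tau)$. The function $q\omega$ is the sum of two terms of the form
$$g=\rho(\lambda)\,\lambda^{a-1}R^{-a}N^{-b},\qquad b=\nu+s<1, \tag{13}$$
where $(\rho,s)$ is $(\langle\lambda\rangle^{1-\kappa},0)$ or $(\lambda^{\sigma-1},\sigma)$.

Use $y=\tau+\lambda$ in place of $\tau$. Then $r+\lambda-|t-\tau|=y-\xi$. Also, $R$ and $N$ are the larger and the smaller of $\langle y\rangle$ and $\langle y-2\lambda\rangle$. In particular,
$$N^{-b}\le P(y,\lambda):=\langle y\rangle^{-b}+\langle y-2\lambda\rangle^{-b}.$$
For $B\ge1$, $c\in\{\frac12,1\}$ and $e\in\{0,\delta\}$, the function $\lambda^{-e}\rho(\lambda)(B+\lambda)^{-c}$ is decreasing. Its integral is $\lesssim B^{s-c}$, because $e<\sigma<\frac12$ and $\kappa>2$. So (11) gives
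$$\int_0^\infty\lambda^{-e}\rho(\lambda)(B+\lambda)^{-c}P(y,\lambda)\,d\lambda\lesssim B^{s-c}\langle y\rangle^{-b}. \tag{14}$$
We split the integral $T_-g$ into two regions.

*The region $R\le M/2$.* Here both $y$ and $\tau-\lambda$ are at distance at least $M/2$ from $\xi$. Since $\tau-\lambda\le\xi$ on the domain of integration,
$$r+\lambda+t-\tau=2r+\xi-(\tau-\lambda)\ge2r+M/2 .$$
By (7), $h(1+\mu)\le|1+\mu|^{-1}\lesssim r\lambda/(M(r+M))$. As $\lambda g\le\rho P$, the contribution is at most a constant times
$$\frac r{M(r+M)}\int_0^M\rho(\lambda)\int_{-M}^MP(y,\lambda)\,dy\,d\lambda\lesssim\frac{rM^{s+1-b}}{M(r+M)}\le\min(1,r/M)M^{-\nu}.$$
This obeys (12), since $\delta\le1-a$ and $M\ge1$.

*The region $R>M/2$.* Here $4R\ge M+|y|+\lambda$.

If $r\le M$, integrate first in $y$. By (7) and (11),
$$\int h(1+\mu)P(y,\lambda)\,dy\lesssim\min(r,\lambda)P(\xi,\lambda)\le r^{a+e}\lambda^{1-a-e}P(\xi,\lambda).$$
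By (14), the contribution is therefore at most a constant times
$$r^{a+e}\int_0^\infty\lambda^{-e}\rho(\lambda)(M+\lambda)^{-a}P(\xi,\lambda)\,d\lambda\lesssim r^e(r/M)^aM^{-\nu}.$$
The better of the choices $e=0$ and $e=\delta$ gives (12).

If $r>M$, integrate first in $\lambda$. We have $h(1+\mu)\le(\lambda/|y-\xi|)^{1/2}$ and $g\le\rho\,\lambda^{-1/2}R^{-1/2}P$. By (14) with $B=M+|y|$, the contribution is at most a constant times
$$\int_{\mathbb R}|y-\xi|^{-1/2}(M+|y|)^{s-1/2}\langle y\rangle^{-b}dy .$$
By (11), the part with $|y-\xi|\le2M$ is $\lesssim M^{s-1/2}M^{1/2}M^{-b}=M^{-\nu}$. On the rest, the integrand is $\lesssim|y-\xi|^{-1-\nu}$, which again gives $M^{-\nu}$. This proves (12). ∎

## 4. The linear equation

Estimate (6) and Lemma 2 give at once
$$[L_{t_0}G]_\Phi\lesssim[G]_{q\Phi},\qquad\text{and}\qquad L_{\pm\infty}G\sim0\text{ at }\pm\infty\ \text{ if }[G]_{q\Phi}<\infty. \tag{15}$$
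They also control derivatives.

**Proposition 3.** *Let $G$ and $G_r$ be continuous on $\Omega$, with $\|G\|_{q\Phi}\le1$. Then $u=L_{t_0}G$ is a $C^1$ solution of $\Box_nu=G$, and*
$$\|u\|+[u_t]_\Phi\lesssim1 .$$
*If $t_0=0$, then $u$ has zero Cauchy data. If $t_0=\pm\infty$ and $k>m+1$, then $\|u(t)\|_e\lesssim\langle t\rangle^{-(k-m-1)}$ for $\pm t\ge0$.*

*Proof.* In Steps 1–3 we assume $G\in C_c^\infty(\Omega)$.

*Step 1: $u$, $u_r$ and $u/r$.* The function $u$ is smooth and even in $r$. Hence so are $u_r/r$ and $ru_r+(n-2)u$, and these define $C^2$ radial functions in any dimension. They have zero data at $t_0$, and direct differentiation gives
$$\Box_{n+2}(u_r/r)=G_r/r,\qquad\Box_{n-2}\big(ru_r+(n-2)u\big)=rG_r+(n-2)G .$$
Apply (6) in dimensions $n$ and $n+2$, and then Lemma 2:
$$r^d(|u|+|u_r|)\lesssim T\big(r^d|G|+r^d|G_r|\big)\le T(q\omega)\lesssim\min(1,r)^\delta\omega. \tag{16}$$
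If $n\ge5$, then (6) also applies in dimension $n-2$:
$$r^d\big|u_r+(n-2)u/r\big|\lesssim T\big(r^d|G_r|+r^{d-1}|G|\big)\lesssim\omega .$$
Hence $|u|/r\lesssim\Phi$. If $n=4$, then $m=1$ and $\delta>0$. For $r\le1$, (16) then gives
$$|u(r,t)|\le|u(1,t)|+\int_r^1|u_r(\lambda,t)|\,d\lambda\lesssim\langle t\rangle^{-a-\nu}\Big(1+\int_0^1\lambda^{\delta-1}d\lambda\Big)\lesssim r\Phi .$$
In both cases $\|u\|\lesssim1$.

*Step 2: $u_t$.* Let $l=r/\langle r\rangle$, and let $S$ be the segment $(r+\theta,t-\theta)$, $0\le\theta\le l$. Along $S$,
$$\frac{du}{d\theta}=u_r-u_t,\qquad\frac d{d\theta}(u_t+u_r)=-G-\frac{n-1}{r+\theta}u_r .$$
By the mean value theorem, $|u_r-u_t|\le2\sup_S|u|/l$ at some point of $S$. Integrating the second identity from that point gives
$$|u_t(r,t)|\lesssim\sup_S\big(|u|/l+|u_r|+l|G|\big). \tag{17}$$
On $S$, the weights $\Phi$ and $r/\langle r\rangle$ vary by a bounded factor, and $l^2q\le2$ by (10). Step 1 and the hypothesis on $G$ now give $|u_t|\lesssim\Phi$.

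*Step 3: energy.* We claim that $\|r^dG(\cdot,\tau)\|_{L^2(dr)}\lesssim\langle\tau\rangle^{-a-\nu}$. Since $a+\nu=k-m$, the energy inequality then gives the stated rate.

For $r\le1$ we have $r^d|G|\le rq\omega\lesssim r^{\sigma+a-1}\langle\tau\rangle^{-a-\nu}$, and $\sigma+a-1>-\frac12$. For $r\ge1$, each term $g$ in (13) varies by a bounded factor on unit intervals. Thus, by (11),
$$\|g\|_{L^2(1,\infty)}\lesssim\|g\|_{L^1(1,\infty)}\le\int_0^\infty\rho(r)(\langle\tau\rangle+r)^{-a}\langle|\tau|-r\rangle^{-b}dr\lesssim\langle\tau\rangle^{-a-\nu}.$$

*Step 4: general $G$.* Fix a smooth even $\chi$, equal to $1$ near $0$ and supported in $(-\frac12,\frac12)$. Multiply $G$ by $(1-\chi(jr))\chi(r/j)\chi(t/j)$, whose $r$-derivative is $O(1/r)$, and mollify. This gives $G_j\in C_c^\infty(\Omega)$ with $\|G_j\|_{q\Phi}\lesssim1$, such that $G_j\to G$ and $\partial_rG_j\to G_r$ locally uniformly.

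Put $g_j=r^d(|G_j-G|+|\partial_rG_j-G_r|)$. Then $g_j\lesssim q\omega\le 2r^{\sigma-2}N^{-\nu}$, so $\sup_\tau g_j(\lambda,\tau)\to0$ for each $\lambda$. By (8) and dominated convergence,
$$Tg_j\lesssim\int_0^\infty\min(r,\lambda)\sup_\tau g_j(\lambda,\tau)\,d\lambda\longrightarrow0$$
locally uniformly. So $L_{t_0}G_j\to u$ locally uniformly. The first inequality of (16) and estimate (17), applied to differences, show that the first derivatives converge locally uniformly as well. All the assertions pass to the limit, the energy bound by Fatou's lemma. ∎

**Corollary 4.** *There is a free wave $u_0^-\in X$ with data $(\varphi,\psi)$ and $\|u_0^-\|+[\partial_tu_0^-]_\Phi\lesssim\varepsilon$.*

*Proof.* Let $c=\varphi(0+)$. In $|t|<r$, let $w\in C^2$ solve $w_{tt}=w_{rr}$ with data $\big(r^d(\varphi-c\chi),\,r^d\psi\big)$. By (4) and d'Alembert's formula,
$$|D^jw|\lesssim\varepsilon r^{d+1-j}\langle r\rangle^{-k-1}\qquad(|t|\le r/2,\ j\le2).$$
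The function
$$U=c\chi(r)\chi(t)+r^{-d}\chi(t/r)\,w$$
has Cauchy data $(\varphi,\psi)$. Because of the identity
$$r^d\Box_n(r^{-d}f)=f_{tt}-f_{rr}+d(d-1)r^{-2}f,$$
the second derivatives of $w$ cancel in $\Box_nU$. Hence $\Box_nU\in C^1(\Omega)$, and
$$\frac{\langle r\rangle}r|U|+|DU|\lesssim\varepsilon r^{-1}\langle r\rangle^{1-k},\qquad\frac{\langle r\rangle}r|\Box_nU|+|\partial_r\Box_nU|\lesssim\varepsilon r^{-2}\langle r\rangle^{-k}.$$
On the support of $U$, both $R$ and $N$ are comparable to $\langle r\rangle$. Since $m\ge1$, we have $\Phi\gtrsim r^{-1}\langle r\rangle^{1-k}$ and $q\gtrsim r^{-1}\langle r\rangle^{-1}$ there. Therefore
$$\|U\|+[U_t]_\Phi+\|\Box_nU\|_{q\Phi}\lesssim\varepsilon .$$
By Proposition 3, $u_0^-=U-L_0\Box_nU$ is as required. ∎

## 5. Proof of the theorem: existence and estimates

Let $\|u\|,\|v\|\le\eta\le1$ and put $\alpha=\eta^{p-1}+V_0$. By (3) and (10), $|F'(u)|+|V|+|V'|\lesssim\alpha q$. Since $\partial_r\mathcal F(u)=(F'(u)-V)u_r-V'u$, we obtain
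$$\begin{aligned}
\|\mathcal F(u)\|_{q\Phi}&\lesssim\alpha\|u\|,\\
|\mathcal F(u)-\mathcal F(v)|&\lesssim\alpha q|u-v|,\\
\|\mathcal F(u)-\mathcal F(v)\|_{q\Phi}&\lesssim\alpha\|u-v\|+[u-v]_\Phi^\gamma .
\end{aligned} \tag{18}$$
The last term comes from $(F'(u)-F'(v))v_r$, which is $\lesssim[u-v]_\Phi^\gamma\,\Phi^p$ by (3).

Take $t_0=-\infty$ for (a) and $t_0=0$ for (d). Define
$$u_1=u_0^-,\qquad u_{j+1}=u_0^-+L_{t_0}\mathcal F(u_j).$$
Fix $\eta$ small. Let $V_0$ be small, and let $\varepsilon$ be so small that $2\|u_0^-\|\le\eta$. Then (15), (18) and Proposition 3 give, by induction,
$$\|u_j\|\le2\|u_0^-\|,\qquad[u_{j+1}-u_j]_\Phi\lesssim2^{-j},\qquad\|u_{j+2}-u_{j+1}\|\le\tfrac12\|u_{j+1}-u_j\|+C2^{-\gamma j}.$$
Hence $\sum_j\|u_{j+1}-u_j\|<\infty$. The limit $u$ and its derivative $u_r$ are continuous, $\|u\|\le2\|u_0^-\|\lesssim\varepsilon$, and
$$u=u_0^-+L_{t_0}\mathcal F(u).$$
For $t_0=-\infty$, this is the integral equation of [K3]. By Proposition 3, $u$ lies in $X$ and solves (1), and
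$$u_0^+:=u-L_{+\infty}\mathcal F(u)$$
is a free wave in $X$.

Both $u-u_0^-$ and $u-u_0^+$ are Duhamel integrals of $\mathcal F(u)$, and $\|\mathcal F(u)\|_{q\Phi}\lesssim\|u\|$. So Proposition 3 gives
$$\|u-u_0^\pm\|+[\partial_t(u-u_0^\pm)]_\Phi\lesssim\|u\|,$$
which is (5). It also gives (c) and the initial conditions in (d). The asymptotic relations in (a) and (b) follow from (15).

## 6. Proof of the theorem: uniqueness

We first check that Duhamel's formula holds in our class of solutions.

**Lemma 5.** *Let $v$ be continuous on $\Omega$, with $r^dv$ bounded and $v\sim0$ at $-\infty$. Suppose that $\Box_nv=H$ in distributions, where $r^{d+2-\sigma}H$ is a bounded function. Then $v=L_{-\infty}H$ almost everywhere.*

*Proof.* Take $f\in C_c^\infty(\Omega)$ and put $z=L_{+\infty}f$, so that $z_t=L_{+\infty}f_t$. By the third bound in (8), $\int r^d(|z|+|z_t|)\,dr$ is bounded in $t$.

Let $\zeta$ be smooth, with $\zeta(t)=0$ for $t\le0$ and $\zeta(t)=1$ for $t\ge1$. Put $\zeta_j(t)=\zeta(t+j)$. The operator $\Box_n$ is symmetric for the measure $r^{2d}dr\,dt$, and we test the equation against $\zeta_jz$. This function vanishes for large $r+|t|$. Cutting it off for $r\le l$ produces a commutator term $O(l^{-2}\int_0^lr^ddr)$, which tends to zero with $l$ because $d>1$. So, for large $j$,
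$$\iint(\zeta_jHz-vf)\,r^{2d}dr\,dt=\iint v\,(2\zeta_j'z_t+\zeta_j''z)\,r^{2d}dr\,dt .$$
The right side tends to zero, because $v\sim0$ at $-\infty$. By (8), $T(r^d|H|)=O(r^\sigma)$. Dominated convergence, Fubini's theorem and the symmetry of $\mu$ then show that the left side tends to $\iint(L_{-\infty}H-v)f\,r^{2d}dr\,dt$. ∎

Uniqueness in (b) is Lemma 5 with $H=0$ and time reversed.

For (a), let $v$ be the difference of two such solutions. Lemma 5, (15) and (18) give $[v]_\Phi\le\frac12[v]_\Phi$, so $v=0$.

For (d), let $v$ be the difference of two solutions in $X$ with the same Cauchy data. By (3) and (10), $|\Box_nv|\le Br^{\sigma-2}|v|$, where $B$ depends on their norms. Since $v$ has zero data, Lemma 5 applies to $v\mathbf 1_{t>0}$. Suppose that $v=0$ for $0\le t\le t_1$, and let $Q$ be the supremum of $r^d|v|$ over $0\le t\le t_1+l$. By (8) and $0<\sigma<\frac12$,
$$Q\lesssim BQ\int_0^\infty\lambda^{\sigma-2}\min\big(\lambda,\sqrt{l\lambda}\big)\,d\lambda\lesssim Bl^\sigma Q .$$
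So $Q=0$ for some $l>0$ independent of $t_1$. Starting from $t_1=0$, we get $v=0$ for $t\ge0$, and likewise for $t\le0$.

The case $\mathcal F=0$ gives the uniqueness of $u_0^-$. This completes the proof of the theorem. ∎

## 7. The exponent in the norm cannot exceed $dp-1$

This remark is not used above. Take $V=0$, $F(u)=|u|^p$, $\varphi=0$ and $\psi=\varepsilon\psi_0$, where $\psi_0$ is smooth, positive on $(1,2)$ and zero elsewhere. These data decay faster than any power. Let $u$ be the solution from (a) or (d).

The formulas in Lemma 1 show that $K_n(\mu)\to\frac12$ as $\mu\uparrow1$. On the strip $2-2c\le r-t\le2-c$, $t\ge1$, only values $\mu\in[1-2c,1]$ contribute to $u_0^-$. So $r^du_0^-\gtrsim\varepsilon$ there, if $c>0$ is small. By (10) and (15), $r^d|u-u_0^-|\lesssim\varepsilon^p$. Hence, for a fixed small $\varepsilon$, $r^du$ is bounded below by a positive constant on the strip.

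Test $\Box_nu=|u|^p$ against $\zeta(r/l,t/l)$, where $0\le\zeta\in C_c^\infty(\Omega)$ and $\zeta(1,1)>0$. For large $l$, this gives
$$l^{2d+1-dp}\lesssim l^{-2}\iint_{l\cdot\operatorname{supp}\zeta}|u|\,r^{2d}dr\,dt .$$
If $\|u\|$ were finite for some $k\in(dp-1,d+1)$, the right side would be $O(l^{2d-k})$, a contradiction. The norm increases with $k$, so $u\notin X$ for every $k>dp-1$. The norm with $k=dp-1$ exactly is treated neither here nor in [K3].
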